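\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\qq}{\mathbb{Q}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coeff}{coeff}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Termination of flips with a weak Zariski decomposition]{A short proof of the Hacon--Moraga theorem on termination of flips}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hacon and Moraga showed that if flips terminate for generalized klt pairs of dimension less than $n$, then every minimal model program terminates for an $n$-dimensional generalized log canonical pair with a weak Zariski decomposition. We give a short proof. The program is never lifted to dlt models, and no difficulty function or termination in codimension one is needed. Instead we restrict to one log canonical place at a time, on models chosen independently for each step of the program.
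\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The minimal model program simplifies a pair by divisorial contractions and flips, with the aim of reaching a minimal model or a Mori fiber space. For $\qq$-factorial klt pairs these steps exist \cite{BCHM} and only finitely many of them are divisorial, so the problem is to rule out infinite sequences of flips. Shokurov reduced this problem to two conjectures on minimal log discrepancies \cite{Sho04}. In arbitrary dimension, termination is known for projective klt pairs with big boundary, by \cite{BCHM} for programs with scaling and by \cite{Has26} for all programs. Programs with scaling for klt pairs without a bigness assumption are treated in \cite{HW26}.

Birkar \cite{Bir07} found an inductive approach to arbitrary sequences of flips. If $K_X+B\equiv N\geq 0$, one adds multiples of $N$ to the boundary to create log canonical centers, and special termination moves the flips away from these centers. An infinite sequence of flips then yields an increasing sequence of log canonical thresholds, which is impossible by \cite{HMX14}. The generalized pairs of Birkar and Zhang \cite{BZ16} allow one to replace $N$ by the sum of an effective and a nef divisor. Moraga used this idea for fourfolds \cite{Mor18}, and Hacon and Moraga used it to prove the following result \cite[Theorem 1]{HM20}.

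\begin{introthm}\label{termination}
Suppose that flips terminate for generalized klt pairs of dimension at most $n-1$. Let $(X/Z,B+M)$ be an $n$-dimensional generalized log canonical pair, where $B$ is a $\qq$-divisor and $M$ is a $\qq$-Cartier b-divisor nef over $Z$. If $K_X+B+M$ has a weak Zariski decomposition over $Z$, then every minimal model program for $K_X+B+M$ over $Z$ terminates.
\end{introthm}

This article gives a short proof of Theorem~\ref{termination}. We do not assume that $X$ is $\qq$-factorial, and we use the hypothesis only for $\qq$-factorial pairs with rational coefficients that are projective over $Z$.

The closest earlier proofs are the original one and that of Chen and Tsakanikas \cite[Theorem 1.3]{CT23}, which also covers real coefficients and draws on \cite{LMT23}. In both, most of the work goes into special termination, in three stages.
\begin{enumerate}
\item The program is lifted to $\qq$-factorial dlt models. This requires an auxiliary $n$-dimensional program to terminate over the base of each flip. In \cite{HM20} it involves dlt modifications of pairs that are not log canonical, a Fano type argument, and a separate proof of the dlt case of the theorem. In \cite{CT23,LMT23} it rests on the results of \cite{HL22,LT22} on termination with scaling.
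\item The maps induced on a stratum of the dlt models are shown to be eventually isomorphisms in codimension one. This is imported from \cite{Mor18} in \cite{HM20}, and is proved with a difficulty function in \cite{LMT23}.
\item These maps are lifted in turn to flips of a $\qq$-factorial model of the stratum.
\end{enumerate}

We keep Birkar's threshold argument and remove the first two stages. The first is unnecessary because each step of the program defines an effective divisor, the difference of the pull-backs of the two log canonical divisors, whose support is exactly the preimage of the exceptional locus. This divisor restricts to any log canonical place that survives the step, whichever model is used to extract the place. So the models need not be related by a minimal model program (Lemma~\ref{restriction}). The second is unnecessary because one program, starting from one log smooth pair, computes the log discrepancies of all the lower dimensional klt pairs that arise. For this it does not matter which divisors appear on which of them (Lemma~\ref{klt}).

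Apart from standard facts in \cite{KM98} and the existence of klt flips, we quote three results of \cite{BZ16}: the ascending chain condition for thresholds, the extraction of a log canonical place, and divisorial adjunction. These results, or stronger forms of them, also enter the earlier proofs. We quote no form of special termination. In fact we recover the following rational version of \cite[Theorem 1.2]{LMT23}.

\begin{introcor}\label{special}
Suppose that flips terminate for generalized klt pairs of dimension at most $n-1$. In any minimal model program for an $n$-dimensional generalized log canonical pair, all but finitely many of the exceptional loci are disjoint from the non-klt locus.
\end{introcor}

Several ideas in the proof are old. Induction through quasi-flips whose coefficients satisfy the DCC is due to Shokurov \cite{Sho04}, and was adapted to generalized pairs in \cite{Mor18}. Restricting the difference of two log canonical divisors to a stratum is part of the usual proof of special termination \cite{Fuj07,LMT23}; see also \cite[\S4]{Tra26}. Step~1 of Lemma~\ref{klt} uses the finiteness that underlies Shokurov's difficulty, and running a program on a higher model in order to follow a given one goes back at least to Kawamata \cite{Kaw92}.

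\section{Preliminary results}

We work over an algebraically closed field of characteristic zero. Varieties are quasi-projective and divisors have rational coefficients. Canonical divisors on birational models are chosen compatibly. The base $Z$ is fixed, and all maps are over $Z$. We write DCC and ACC for the descending and ascending chain conditions.

We use the \emph{negativity lemma} \cite[Lemma 3.39]{KM98} in the following form. Let $p$ be a projective birational morphism of normal varieties, and let $G$ be a $\qq$-Cartier divisor such that $-G$ is $p$-nef and $p_*G\geq0$. Then $G\geq 0$, and $\Supp G$ is a union of fibers of $p$.

\subsection{Weak Zariski decompositions}

\begin{definition}[\cite{Bir12}]\label{wzd}
Let $X$ be normal and projective over $Z$. A \emph{weak Zariski decomposition} over $Z$ of a $\qq$-Cartier divisor $D$ on $X$ is a relation $f^*D\equiv_Z P'+N'$, where $f\colon X'\to X$ is a projective birational morphism from a normal variety, $P'$ and $N'$ are $\qq$-Cartier, $P'$ is nef over $Z$, and $N'\geq 0$.
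\end{definition}

Replacing $P'$ by $f^*D-N'$, which is also nef over $Z$, we may always assume that $f^*D=P'+N'$.

\subsection{Generalized pairs}
Since we shall pass to open subsets, we do not require the underlying variety of a pair to be projective over $Z$.

\begin{definition}
Let $S$ be a normal variety over $Z$. A \emph{nef b-divisor} $L$ on $S$ is given by a normal variety $S'$, projective over $Z$ and birational to $S$, and a $\qq$-Cartier divisor $L'$ on $S'$ that is nef over $Z$. We may replace $S'$ by a higher model and $L'$ by its pull-back. We say that $rL$ is \emph{b-Cartier} if $rL'$ is Cartier. Pulling back and pushing forward $L'$ defines the trace $L_T$ on any normal birational model $T$. We omit the subscript when the model is clear.

A \emph{generalized pair} $(S,C+L)$ consists of $S$, $L$, and a divisor $C\geq0$ such that $K_S+C+L$ is $\qq$-Cartier. We write $(S/Z,C+L)$ when $S$ is projective over $Z$.

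A \emph{resolution} of the pair is a projective birational morphism $p\colon T\to S$ such that $T$ is smooth and $T\dashrightarrow S'$ is a morphism. The \emph{boundary on $T$} is the divisor $C_T$, not necessarily effective, defined by
\[
K_T+C_T+L_T=p^*(K_S+C+L).
\]
A \emph{divisor over $S$} is a prime divisor $F$ on some resolution $T$, regarded as a valuation. Its \emph{log discrepancy} is $1-\coeff_F C_T$. The pair is \emph{lc} if all log discrepancies are non-negative, and \emph{klt} if they are all positive. An \emph{lc place} of an lc pair is a divisor over $S$ with log discrepancy zero, and its image in $S$ is an \emph{lc center}.
\end{definition}

The divisor $L_T$ is nef over $S$. Hence $(S,C+L)$ is a generalized pair in the sense of \cite{BZ16}, with $S$ itself as the base.

\begin{remark}\label{finite}
The log discrepancies of $(S,C+L)$ are those of $(T,C_T)$. Taking $T$ to be a log resolution, we see that an lc pair has finitely many lc centers. By \cite[Proposition 2.36]{KM98}, a klt pair has a resolution on which every divisor of log discrepancy at most $1$ appears. In particular, only finitely many divisors over a klt pair have log discrepancy less than $1$.
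\end{remark}

\subsection{Minimal model programs}
The following definition includes flips and divisorial contractions. It imposes no condition on Picard numbers or $\qq$-factoriality.

\begin{definition}\label{mmp}
A \emph{minimal model program} over $Z$ is a sequence of generalized pairs $(X_i/Z,B_i+M)$, with the same nef b-divisor $M$, together with birational morphisms
\[
X_i\xrightarrow{\ \phi_i\ }W_i\xleftarrow{\ \phi_i^+\ }X_{i+1}
\]
to normal varieties $W_i$ projective over $Z$. Put $D_i=K_{X_i}+B_i+M$. We require that $\phi_i$ is not an isomorphism, that $\phi_i^+$ contracts no divisor, that $B_{i+1}$ is the push-forward of $B_i$, and that $-D_i$ and $D_{i+1}$ are ample over $W_i$. We denote by $R_i\subset W_i$ the non-empty closed set over which $\phi_i$ is not an isomorphism.
\end{definition}

\begin{lemma}\label{monotonicity}
The morphism $\phi_i^+$ is an isomorphism over $W_i\setminus R_i$. If $p\colon T\to X_i$ and $q\colon T\to X_{i+1}$ form a common resolution, then $p^*D_i-q^*D_{i+1}$ is effective, and its support is the preimage of $R_i$. In particular, log discrepancies do not decrease along the program.
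\end{lemma}

\begin{proof}
Put $G=p^*D_i-q^*D_{i+1}$. Over $W_i\setminus R_i$ we identify $X_i$ with $W_i$. There $D_{i+1}$ is the pull-back of $D_i$, because $\phi_i^+$ contracts no divisor. Thus, over this set, $G=0$, and $\phi_i^+$ is an isomorphism because $D_{i+1}$ is $\phi_i^+$-ample.

The divisor $-G$ is nef over $W_i$ and its push-forward to $W_i$ is zero. So $G$ is effective and its support is a union of fibers of $T\to W_i$. The fiber over a point of $R_i$ contains a curve that is not contracted by $p$. Since $G$ has negative degree on this curve, the fiber lies in $\Supp G$.
\end{proof}

\begin{remark}\label{run}
Let $(Y/Z,\Delta+L)$ be a $\qq$-factorial generalized klt pair, and let $Y\to W$ be a morphism to a variety projective over $Z$. By \cite{BCHM} and \cite[\S4]{BZ16}, we can run a program of extremal divisorial contractions and flips for $K_Y+\Delta+L$ over $W$. Its pairs are $\qq$-factorial and klt. It stops when the log canonical divisor is nef over $W$, or when it reaches a Mori fiber space over $W$. Each step is also a step over $Z$, and each divisorial contraction lowers the Picard number over $Z$. Hence the hypothesis of Theorem~\ref{termination} implies that every sequence of such steps is finite when $\dim Y\leq n-1$, even if $W$ varies from step to step.
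\end{remark}

\subsection{Log canonical thresholds}
We need the ACC only for a finite set of coefficients.

\begin{theorem}[{\cite[Theorem 1.5]{BZ16}}]\label{acc}
Fix positive integers $n$ and $r$. Consider all $n$-dimensional generalized lc pairs $(S,C+L)$, divisors $N\geq0$ on $S$, and nef b-divisors $P$ on $S$, such that $N+P$ is $\qq$-Cartier, $rC$ and $rN$ are integral, and $rL$ and $rP$ are b-Cartier. Then the set of thresholds
\[
\sup\{t\geq 0\mid (S,(C+tN)+(L+tP))\text{ is lc}\}
\]
satisfies the ACC.
\end{theorem}

\subsection{Adjunction to a log canonical place}
Let $L$ be a nef b-divisor on $S$ and let $E$ be a divisor over $S$. Choose the model $S'$ smooth and such that $E$ is a smooth divisor on it. Then $L'|_E$ defines a nef b-divisor $L|_E$, unique up to $\qq$-linear equivalence. It depends only on $L$ and on the valuation $E$, and we fix one representative.

\begin{theorem}[{\cite[Lemma 4.5, Definition 4.7, Remark 4.8, Proposition 4.9]{BZ16}}]\label{adjunction}
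Fix positive integers $d$ and $r$ and a DCC set $\Lambda\subset[0,1]$. There is a DCC set $\Omega\subset[0,1]$ with the following property. Let $(S,C+L)$ be a $d$-dimensional generalized lc pair such that $C$ has coefficients in $\Lambda$ and $rL$ is b-Cartier. Let $E$ be an lc place.
\begin{enumerate}
\item There is a projective birational morphism $\widetilde S\to S$ from a normal variety such that $E$ is a divisor on $\widetilde S$ and every exceptional divisor is an lc place.
\item The normalization $\widetilde E$ of $E\subset\widetilde S$ carries a generalized lc pair $(\widetilde E,\Gamma+L|_E)$ such that $\Gamma$ has coefficients in $\Omega$, and $K_{\widetilde E}+\Gamma+L|_E$ is $\qq$-linearly equivalent to the pull-back of $K_S+C+L$. If $T$ is a sufficiently high log resolution of $\widetilde S$ and $E_T\subset T$ is the strict transform of $E$, then the boundary of this pair on $E_T$ is $(C_T-E_T)|_{E_T}$.
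\end{enumerate}
\end{theorem}

Part (2) is divisorial adjunction for the crepant pair on $\widetilde S$, whose boundary has coefficients in $\Lambda\cup\{1\}$. Neither part assumes any termination hypothesis.

\section{Special termination and termination of flips}

Throughout this section we assume that flips terminate for generalized klt pairs of dimension at most $n-1$. We fix an infinite minimal model program and keep the notation of Definition~\ref{mmp}.

\subsection{Chains of generalized pairs}
We shall repeatedly discard closed sets that the program no longer touches. The first definition describes what remains. The second records the properties of the program that pass to an lc place.

\begin{definition}
A \emph{neighborhood} $U$ of the program is a sequence of open sets $U_i\subset X_i$ such that, for each $i$, both $U_i$ and $U_{i+1}$ are the preimages of one open set $W_i^\circ\subset W_i$ containing $R_i$. To \emph{shrink} $U$ is to discard finitely many initial indices and pass to a smaller neighborhood. After shrinking we may renumber the indices from $0$.
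\end{definition}

\begin{definition}\label{chain}
A \emph{chain} of dimension $d$ over $U$ consists of $d$-dimensional generalized lc pairs $(S_i,C_i+L)$, projective morphisms $g_i\colon S_i\to U_i$, and birational maps $S_i\dashrightarrow S_{i+1}$ over $W_i$, subject to the following conditions.
\begin{enumerate}
\item[(a)] The nef b-divisor $L$ is the same for all $i$, and the coefficients of all the $C_i$ lie in one DCC set.
\item[(b)] The divisor $K_{S_i}+C_i+L$ is $\qq$-linearly equivalent to a positive multiple of $g_i^*D_i$.
\item[(c)] On a common resolution $T$ of $S_i$ and $S_{i+1}$, the difference of boundaries $C_{i,T}-C_{i+1,T}$ is effective, and its support is the preimage of $R_i$.
\end{enumerate}
\end{definition}

The morphisms $g_i$ need not be dominant or generically finite, and the maps $S_i\dashrightarrow S_{i+1}$ may contract and extract divisors. Since $S_i$ and $S_{i+1}$ are projective over $W_i^\circ$, common resolutions exist, and the divisors over $S_i$ are the same for all $i$. Condition (c) does not depend on $T$, because the difference of boundaries on a higher resolution is the pull-back of the difference on $T$. Restricting a chain to a smaller neighborhood gives a chain, unless all the $S_i$ become empty.

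For a divisor $F$ over $S_0$, let $a_i(F)$ be its log discrepancy for $(S_i,C_i+L)$, and let $V_i(F)\subset U_i$ be its image. By (c),
\begin{equation}\label{strict}
a_i(F)\leq a_{i+1}(F),\quad\text{with equality if and only if }\ \phi_i(V_i(F))\not\subset R_i .
\end{equation}

\begin{lemma}\label{restriction}
Given a chain of dimension $d$ over $U$ and a divisor $E$ with $a_i(E)=0$ for all $i$, there is a chain of dimension $d-1$ over $U$ whose $i$-th variety has image $V_i(E)$ in $U_i$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{adjunction} to $E$ and $(S_i,C_i+L)$, separately for each $i$. We obtain generalized lc pairs $(\widetilde E_i,\Gamma_i+L|_E)$ and projective morphisms $\widetilde E_i\to S_i\to U_i$ with image $V_i(E)$. They satisfy (a) and (b).

Let $T$ be a sufficiently high common log resolution of $S_i$ and $S_{i+1}$. Then $E_T$ is a common resolution of $\widetilde E_i$ and $\widetilde E_{i+1}$ over $W_i$, and the difference of the two boundaries on it is
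\[
(C_{i,T}-E_T)|_{E_T}-(C_{i+1,T}-E_T)|_{E_T}=(C_{i,T}-C_{i+1,T})|_{E_T}.
\]
The divisor $C_{i,T}-C_{i+1,T}$ is effective and does not contain $E_T$. So its restriction is effective, with support $E_T\cap\Supp(C_{i,T}-C_{i+1,T})$. This set is the preimage of $R_i$ in $E_T$, which proves (c).
\end{proof}

The next lemma is the only place where the termination hypothesis is applied.

\begin{lemma}\label{klt}
In a chain of klt pairs of dimension $d\leq n-1$, the image of $S_i$ in $W_i$ is disjoint from $R_i$ for all $i\gg0$.
\end{lemma}

\begin{proof}
By (c), it is enough to show that $a_i=a_{i+1}$ for $i\gg0$. This is trivial if $d=0$, so let $d>0$.

\smallskip
\emph{Step 1. After discarding finitely many indices, we may assume that}
\begin{equation}\label{constant}
a_0(F)=a_i(F)\leq 1\quad\text{for every $i$ and every prime divisor $F$ on $S_i$.}
\end{equation}
If $F$ is a divisor on $S_i$, then $a_i(F)=1-\coeff_FC_i\leq1$. If moreover $a_0(F)\geq1$, then $a_0(F)=\dots=a_i(F)=1$ by \eqref{strict}. It remains to consider the divisors with $a_0(F)<1$, of which there are finitely many by Remark~\ref{finite}. If such an $F$ is a divisor on infinitely many $S_i$, then the non-decreasing sequence $a_i(F)$ is eventually constant, by the DCC in (a). Otherwise $F$ is not a divisor on $S_i$ for $i\gg0$. So \eqref{constant} holds once we start from a sufficiently large index.

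\smallskip
\emph{Step 2. We choose a klt pair that is projective over $Z$.}
Extend $S_0\to U_0$ to a projective morphism to $X_0$ by taking a closure, and let $Y_0$ be a sufficiently high resolution of that closure. By Remark~\ref{finite} we may arrange the following: $L$ is given by a divisor on $Y_0$ nef over $Z$; the preimage $Y_0^\circ$ of $U_0$ is a resolution of $S_0$ on which every divisor with $a_0(F)\leq1$ appears; and
\[
\Delta_0=\sum_{a_0(F)<1}(1-a_0(F))\,F
\]
has simple normal crossing support on $Y_0$. Here $F$ runs through divisors over $S_0$. Then $(Y_0/Z,\Delta_0+L)$ is a $\qq$-factorial generalized klt pair. Denote its log discrepancies by $b_0$. On $Y_0^\circ$, the divisor $\Delta_0$ is the positive part of the boundary of $(S_0,C_0+L)$. Hence, for every divisor $F$ over $S_0$,
\begin{equation}\label{start}
b_0(F)\leq a_0(F),\quad\text{with equality if }a_0(F)\leq1 .
\end{equation}

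\smallskip
\emph{Step 3. We follow the chain by a program starting from $Y_0$.}
Suppose that $(Y_i/Z,\Delta_i+L)$ has been obtained from $Y_0$ by finitely many steps as in Remark~\ref{run}, and that $g_i$ induces a morphism $Y_i\to X_i$. Run a program for this pair over $W_i$. By hypothesis it stops, possibly at once, with a pair $(Y_{i+1}/Z,\Delta_{i+1}+L)$. Denote its log discrepancies by $b_{i+1}$. Then $b_0\leq b_{i+1}$, with equality for divisors on $Y_{i+1}$. We claim that $b_{i+1}=a_{i+1}$ on divisors over $S_0$, and that $g_{i+1}$ induces a morphism $Y_{i+1}\to X_{i+1}$.

Let $Y_{i+1}^\circ$ be the preimage of $W_i^\circ$. Take a common resolution $p\colon T\to Y_{i+1}^\circ$ and $q\colon T\to S_{i+1}$, and put
\[
H=p^*(K_{Y_{i+1}}+\Delta_{i+1}+L),\qquad Q=q^*(K_{S_{i+1}}+C_{i+1}+L).
\]
By (b), $Q$ is nef over $W_i^\circ$. We have
\[
H-Q=\sum_{F\subset T}\bigl(a_{i+1}(F)-b_{i+1}(F)\bigr)F .
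\]
For a divisor $F$ on $Y_{i+1}^\circ$, \eqref{start} and \eqref{strict} give
\[
b_{i+1}(F)=b_0(F)\leq a_0(F)\leq a_{i+1}(F).
\]
The negativity lemma for $p$ therefore gives $H\geq Q$. It follows that $K_{Y_{i+1}}+\Delta_{i+1}+L$ has non-negative degree on every curve that is contracted over $W_i$ and passes through a general point of $Y_{i+1}$. So the program did not end with a Mori fiber space, and $H$ is nef over $W_i^\circ$. For a divisor $F$ on $S_{i+1}$, \eqref{constant} and \eqref{start} give
\[
a_{i+1}(F)=a_0(F)=b_0(F)\leq b_{i+1}(F).
\]
The negativity lemma for $q$ now gives $Q\geq H$. Thus $H=Q$, that is, $b_{i+1}=a_{i+1}$ on divisors over $S_0$.

In particular, $Q$ has degree zero on every curve contracted by $p$. Such a curve maps to a point of $W_i$, hence also to a point of $X_{i+1}$, by (b) and the ampleness of $D_{i+1}$ over $W_i$. By the rigidity lemma, $g_{i+1}\circ q$ factors through $p$. So $Y_{i+1}\dashrightarrow X_{i+1}$ is a morphism over $W_i^\circ$. It is also a morphism over $W_i\setminus R_i$, where $\phi_i^+$ is an isomorphism. These two open sets cover $W_i$, and the claim follows.

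\smallskip
By induction, $Y_i$ is defined for all $i$. The programs $Y_i\dashrightarrow Y_{i+1}$ together form one program over $Z$ in dimension $d\leq n-1$, which is finite by Remark~\ref{run}. Hence $a_i=b_i=b_{i+1}=a_{i+1}$ for $i\gg0$.
\end{proof}

\begin{proposition}\label{shrink}
Let $(S_i,C_i+L)$ be a chain of dimension $d$ over $U$.
\begin{enumerate}
\item If $d\leq n$, then after shrinking $U$ none of the pairs has an lc center.
\item If $d\leq n-1$, then after shrinking $U$ all the $S_i$ are empty.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $d$. Statement (1) is trivial for $d=0$.

\smallskip
\emph{Statement (1) implies statement (2) in the same dimension.}
By (1) we may assume that the pairs are klt, and non-empty. The varieties $S_i$ and $S_{i+1}$ have the same image in $W_i^\circ$. This image is closed, and by Lemma~\ref{klt} it is disjoint from $R_i$ for $i\gg0$. Both $\phi_i$ and $\phi_i^+$ are then isomorphisms near it, so its preimages are $g_i(S_i)$ and $g_{i+1}(S_{i+1})$. Hence the sets $U_i\setminus g_i(S_i)$, for $i\gg0$, form the required neighborhood.

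\smallskip
\emph{Statement (2) in dimension $d-1$ implies statement (1) in dimension $d$.}
Let $\mathcal E$ be a finite set containing one lc place for each lc center of $(S_0,C_0+L)$. We claim that if $a_i(F)=0$, then there is $E\in\mathcal E$ with $a_i(E)=0$ and $V_i(E)=V_i(F)$.

Indeed, $a_j(F)=0$ for all $j\leq i$. Choose $E\in\mathcal E$ with the same center on $S_0$ as $F$. Suppose that $a_j(E)=0$ and $V_j(E)=V_j(F)$ for some $j<i$. By \eqref{strict} for $F$, the common image of $E$ and $F$ in $W_j$ is not contained in $R_j$. Then $a_{j+1}(E)=0$ by \eqref{strict} for $E$. Moreover $V_{j+1}(E)=V_{j+1}(F)$, because $\phi_j^+$ is an isomorphism over $W_j\setminus R_j$. The claim follows by induction on $j$.

Each $E\in\mathcal E$ satisfies either $a_i(E)>0$ for all $i\gg0$, or $a_i(E)=0$ for all $i$. In the second case, Lemma~\ref{restriction} and (2) give a smaller neighborhood that is disjoint from $V_i(E)$ for $i\gg0$. The intersection of these finitely many neighborhoods is a neighborhood. By the claim, for $i\gg0$ it is disjoint from the image of every lc center of $(S_i,C_i+L)$.
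\end{proof}

\subsection{Weak Zariski decompositions and termination}
It remains to run the threshold argument of \cite{Bir07,HM20}.

\begin{proof}[Proof of Theorem~\ref{termination}]
Suppose that there is an infinite program starting from $(X_0/Z,B_0+M)=(X/Z,B+M)$. Write the weak Zariski decomposition as an equality $f^*D_0=P'+N'$ on $X'$. Let $P$ be the nef b-divisor defined by $P'$, and let $N_i\geq0$ be the push-forward of $N'$ to $X_i$. The map $X'\dashrightarrow X_i$ extracts no divisor, so $D_i=P_{X_i}+N_i$. For rational $t\geq0$, consider the generalized pairs
\[
\mathcal X_i(t)=\bigl(X_i/Z,\,(B_i+tN_i)+(M+tP)\bigr).
\]
Their log canonical divisors are $(1+t)D_i$, so they also form a minimal model program, with the same morphisms $\phi_i$ and $\phi_i^+$.

Call $t$ \emph{admissible} if there is a neighborhood $U$ such that $\mathcal X_i(t)$ is lc on $U_i$ for all $i\gg0$. The number $0$ is admissible, with $U_i=X_i$. We show that for every admissible $t$ there is a larger admissible number which is a log canonical threshold.

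Let $t$ be admissible. The restrictions of the $\mathcal X_i(t)$ to the $U_i$ form a chain of dimension $n$, with $g_i$ the identity. Indeed, their coefficients lie in a finite set, (b) is clear, and (c) is Lemma~\ref{monotonicity}. By Proposition~\ref{shrink}(1) we may shrink $U$ so that all these pairs are klt. Fix one remaining index $j$, and put
\[
t'=\sup\{s\geq0\mid \mathcal X_j(s)\text{ is lc on }U_j\}.
\]
Let $p\colon T\to U_j$ be a log resolution of $(U_j,B_j+N_j)$ that maps to the models defining $M$ and $P$. The boundary of $\mathcal X_j(s)$ on $T$ is $B_{j,T}+sG$, where $G=p^*D_j-P_T$. Since $-G$ is $p$-nef and $p_*G=N_j|_{U_j}$, we have $G\geq0$. Moreover $G\neq0$: the set $U_j$ contains a complete curve contracted by $\phi_j$, on which $D_j$ is negative, whereas $P$ is nef over $Z$. All coefficients of $B_{j,T}+tG$ are less than $1$. It follows that $t'$ is finite and rational, that $t'>t$, and that $\mathcal X_j(t')$ is lc on $U_j$. By Lemma~\ref{monotonicity}, $\mathcal X_i(t')$ is lc on $U_i$ for all $i\geq j$. Thus $t'$ is admissible.

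Starting from $0$ and repeating, we obtain an infinite strictly increasing sequence. Each term after the first is the threshold of $N_j+P$ with respect to the lc pair $(X_j,B_j+M)$ on an open subset of some $X_j$. Choose $r$ such that $rB$ and $rN'$ are integral and $rM$ and $rP$ are b-Cartier. Then $rB_j$ and $rN_j$ are integral for every $j$, so the sequence contradicts Theorem~\ref{acc}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{special}]
We may assume that the program is infinite. By Lemma~\ref{monotonicity} its pairs form a chain of dimension $n$. By Proposition~\ref{shrink}(1), for $i\gg0$ the $i$-th pair is klt on an open set containing $\phi_i^{-1}(R_i)$, which is the exceptional locus of $\phi_i$.
\end{proof}

\end{document}
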